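\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\def\A{\mathscr{A}}
\def\I{\mathscr{I}}
\def\M{\mathscr{M}}
\def\Cset{\mathbb{C}}
\def\Rset{\mathbb{R}}
\def\d{\mathrm{d}}

\begin{document}

\title{Nonintegrability of motion in the gravitational field of a bounded body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Newtonian fields of bounded bodies of nonzero mass in which a test particle has an additional first integral polynomial in the momenta. No symmetry of the body and no bound on the degree are assumed. The motion is polynomially integrable only for Euler's two-centre fields and for one family of triaxial fields that separates in ellipsoidal coordinates. For every other field, the polynomial first integrals are generated by the energy and, in the axisymmetric case, the axial angular momentum. The proof passes to a normal form near a degenerate family of complex orbits, truncates it, and reduces the truncations to planar problems. As examples we treat fixed centres, homogeneous ellipsoids and finite multipole models.
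\end{abstract}
\maketitle

\section{Introduction}

The motion of a test particle outside a bounded body is governed by
\begin{equation}
\dot x=p,\quad \dot p=-\nabla V(x),\qquad x\in\Rset^3,\quad r=|x|>R,
\label{sys}
\end{equation}
with Hamiltonian $H=\frac12|p|^2+V(x)$. We assume only that $V$ is real and harmonic for $r>R$ and that
\[
V=-M\Phi,\qquad \Phi=r^{-1}+O(r^{-2}),\qquad M\neq0 .
\]
We ask for which $V$ this system has first integrals of the following kind.

\begin{dfn}
A \emph{polynomial first integral} of \eqref{sys} is a function $K(x,p)$ with $\{K,H\}=0$ that is polynomial in $p$, with smooth coefficients on some connected open subset of $\{r>R\}$. The system is \emph{polynomially integrable} if it has two such integrals that commute and are, together with $H$, functionally independent.
\end{dfn}

Two integrable families are known. Both are understood up to Euclidean motions.

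(I) The \emph{Euler fields} are the axisymmetric fields whose moments obey a second-order recurrence with real coefficients:
\begin{equation}
\Phi=\sum_{j\ge0}M_j\frac{\mathrm{P}_j(x_3/r)}{r^{j+1}},\qquad M_{j+2}=\alpha M_{j+1}+\beta M_j .
\label{euler}
\end{equation}
Here $\mathrm P_j$ are the Legendre polynomials. These are the fields of two real or complex conjugate centres, together with their limit, a monopole plus a dipole. They include the Kepler field and Vinti's field \cite{V59}. They separate in spheroidal or spherical coordinates. Besides $\ell=x_1p_2-x_2p_1$, they have an integral whose part quadratic in $p$ is $|x\times p|^2$ up to terms of lower degree in $x$. If $M_1=0$, the moments $M_2\ne0$ and $M_3$ can be prescribed freely.

(II) Let $a_1,a_2,a_3>0$ be distinct, let $\Delta(s)=\prod_i(s+a_i)$, and let $s_1\ge s_2\ge s_3$ be the roots of $\sum_i x_i^2/(s+a_i)=1$. The \emph{ellipsoidal fields} (see Madden \cite{M70}) are
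\begin{equation}
\Phi=\frac{\sqrt{\Delta(s_1)}}{(s_1-s_2)(s_1-s_3)}
=\sum_{j\ge0}\frac{A^j}{(2j)!}\,\frac1r,\qquad A=\sum_i a_i\partial_{x_i}^2 .
\label{ell}
\end{equation}
Both expressions result from applying $-x\cdot\nabla$ to the potential of a charged conducting ellipsoid,
\[
\frac12\int_{s_1}^\infty\frac{\d s}{\sqrt{\Delta(s)}}=\sum_{j\ge0}\frac{A^j}{(2j+1)!}\,\frac1r .
\]
Hence \eqref{ell} is harmonic. It has St\"ackel form, so it is polynomially integrable. Every quadrupole with three distinct eigenvalues occurs in this family.

We prove that there is nothing else.

\begin{thm}
\label{main1}
If $V$ is neither axisymmetric nor ellipsoidal, then every polynomial first integral of \eqref{sys} is a polynomial in $H$.
\end{thm}

\begin{thm}
\label{main2}
If $V$ is symmetric about the $x_3$-axis and is not an Euler field, then every polynomial first integral of \eqref{sys} is a polynomial in $H$ and $\ell$.
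\end{thm}

\begin{cor}
The system \eqref{sys} is polynomially integrable if and only if $V$ is an Euler field or an ellipsoidal field.
\end{cor}

The question behind Theorem~\ref{main2} has been studied as the Newtonian counterpart of the search for Carter-like constants in general relativity. Will \cite{W09} related a quadratic integral to the condition $M_{2j}=M_2^j$, $M_{2j+1}=0$; see also \cite{EA19,GA13}. The closest earlier work is that of Markakis \cite{M14}. For axisymmetric fields with an equatorial plane of symmetry, he classified the quadratic integrals and excluded irreducible quartic ones. Higher degrees were left open. Computer-assisted bounds on the degree for particular relativistic metrics are found in \cite{KM11,V16}. Theorem~\ref{main2} settles the Newtonian problem in every degree and without reflection symmetry. We know of no earlier counterpart of Theorem~\ref{main1}.

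There are also nonintegrability theorems for particular potentials, such as the $J_2$ problem \cite{IS93}, a straight segment \cite{AE01} and fixed centres \cite{BN01,KT05}. They concern meromorphic or analytic integrals, and so are not contained in our results. We make no claim about nonpolynomial integrals or about the case $M=0$.

Our strategy is taken from Yagasaki's work on degenerate equilibria \cite{Y22}. There, integrals are transferred to a normal form, then by scaling to its lowest-order truncation, and finally to a simple planar system. We use this scheme rather than the theorems of \cite{Y22}. The equilibrium is replaced by the complex null lines. In the limit of infinite speed they carry a family of closed orbits with trivial return map. The first nonzero term of the normal form along this family becomes, in suitable coordinates, linear in a function that encodes all multipoles. The passage to leading terms goes back to Ziglin \cite{Z82}, and the use of resonances to Poincar\'e (see \cite{K96}). The description of harmonic functions by null planes is due to Whittaker \cite{W03}; see also \cite{H82}.

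Section~2 reduces the problem to a system with two degrees of freedom. Section~3 contains a lemma on its resonances, proved by reduction to the plane. The theorems are proved in Section~4 and applied in Section~5. The normal form is computed in Appendix~A.

\section{Reduction to a Simple System}

\subsection{Null lines and symbols}
Translate the origin so that
\[
\Phi=\sum_{j\ge0}\frac{h_j(x)}{r^{2j+1}},\qquad h_0=1,\quad h_1=0,
\]
where $h_j$ is a real harmonic polynomial, homogeneous of degree $j$. Extend the dot product bilinearly to $\Cset^3$ and write $x^2=x\cdot x$. By the Kelvin transformation, $V$ extends to a two-valued holomorphic function on the connected domain
\[
\mathscr D=\{x\in\Cset^3\mid \|x\|<\varepsilon|x^2|\}
\]
for small $\varepsilon>0$. It changes sign when $x^2$ winds once around $0$.

Let $\nu(\zeta)=\bigl(\frac12(1-\zeta^2),\frac i2(1+\zeta^2),\zeta\bigr)$, so that $\nu^2=0$, and write
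\[
x=t\nu+\lambda\nu'-w\nu'',\qquad x^2=\lambda^2+2wt .
\]
A free orbit with $p=\rho\nu(\zeta)$ is a \emph{null line}, along which only $t$ varies. Since $p\cdot\d x=\rho(\d w-\lambda\,\d\zeta)$, the space of null lines has canonical coordinates $\zeta$, $w$, $p_\zeta=-\rho\lambda$, $p_w=\rho$. In these coordinates
\begin{equation}
p=p_w\nu,\qquad x\times p=i(p_\zeta\nu+wp_w\nu').
\label{gen}
\end{equation}

Put $X=p\cdot\nabla_x$. Write $K=K_N+\dots+K_0$ with $K_j$ homogeneous of degree $j$ in $p$. Then $\{K,H\}=0$ reads
\begin{equation}
XK_j+\{K_{j+2},V\}=0 .
\label{chain}
\end{equation}
We use two classical facts about Killing tensors of flat space \cite{T86,W98}.
\begin{itemize}
\item Every local solution of $XF=0$ that is polynomial in $p$ is a polynomial in $p$ and $x\times p$.
\item The derivatives of order $j+1$ of the coefficients of $K_j$ are constant linear combinations of derivatives of the coefficients of $XK_j$.
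\end{itemize}
By the second fact and downward induction on $j$, every polynomial first integral is analytic. It continues along every path in $\{r>R\}$ and in $\mathscr D$.

Fix $x_*=t_*\nu(0)-w_*\nu''(0)$ with $t_*,w_*$ large, and fix a branch of $V$ there. Let $\I$ be the algebra of germs at $x_*$ of holomorphic polynomial first integrals. It suffices to determine $\I$.

Let $K\in\I$ have degree $N$, and write $K_N=(p^2)^d\tilde k$ with $\tilde k$ not divisible by $p^2$. Then $X\tilde k=0$, so $\tilde k$ defines a nonzero function $k$ on the space of null lines, homogeneous of degree $n=N-2d$ in the momenta. We call $k$ the \emph{symbol} of $K$. Let $\A_n$ consist of $0$ and the symbols of degree $n$. It is a vector space, because multiplication of $K$ by $2H$ does not change $k$.

\begin{lem}
\label{count}
If $\A_n=0$ for all $n\ge1$, then $\I=\Cset[H]$. If $\ell\in\I$ and $\dim\A_n\le1$ for all $n$, then $\I=\Cset[H,\ell]$.
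\end{lem}

\begin{proof}
Subtract from $K$ the multiple of $H^d$, respectively of $H^d\ell^n$, that has the same symbol. This lowers $N$, or keeps $N$ and raises $d$. Since $d\le N/2$, the process reaches zero after finitely many steps.
\end{proof}

\subsection{The normal form}
Define
\[
g(\zeta,w)=\sum_{j\ge0}h_j(\nu(\zeta))\,(2w)^{-j-1/2},
\]
and let $G=(2w)^{1/2}+\cdots$ be its termwise primitive in $w$. For large $w$ we use $(\zeta,G)$ as coordinates, with conjugate momenta $(\eta,P)$. Inverting the series gives
\[
u:=\frac1g=\frac{\partial w}{\partial G}=G+\sum_{j\ge2}u_j(\zeta)G^{1-2j},
\qquad u_j=-\frac{2(j-1)}{2j-1}h_j(\nu)+\cdots .
\]
The last dots stand for a rational linear combination of products of the $h_i(\nu)$, $2\le i\le j-2$, each of total degree $j$ in $\nu$. A harmonic polynomial is determined by its values on null vectors. We therefore have the following facts.
\begin{enumerate}
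\item[(U1)] The $u_j$ determine $\Phi$. Each $u_j$ is the value at $\nu(\zeta)$ of a real homogeneous polynomial of degree $j$ that transforms covariantly under rotations. We write $u_j=\sum_{|m|\le j}u_{jm}\zeta^{j-m}$.
\item[(U2)] Regard $u_j\ne0$ as a binary form of degree $2j$. A rotation moves any of its roots to $\zeta=0$. The multiplicities at $0$ and $\infty$ are equal, since these null directions are complex conjugate.
\item[(U3)] $V$ is symmetric about the $x_3$-axis if and only if $u_{jm}=0$ whenever $m\ne0$.
\end{enumerate}
If all $u_j$ vanish, $V$ is the Kepler field. We exclude this case and let $l\ge2$ be the first index with $u_l\neq0$.

\begin{prop}
\label{nf}
Let
\begin{equation}
S=2\,\frac{u_{\zeta\zeta}P^2-2u_{\zeta G}P\eta+u_{GG}\eta^2}{P^5}.
\label{S}
\end{equation}
Then $\{\A_n,S\}\subset\A_{n-4}$, where $\A_n=0$ for $n<0$.
\end{prop}

\begin{proof}
For $(x,p)$ near $(x_*,\nu(0))$, not necessarily with $p^2=0$, consider the loop $x+\tau p$ with $\tau=t_*(\mathrm e^{i\theta}-1)$. It lies in $\mathscr D$, and $V$ changes sign along it. Let $\oint$ denote the integral with respect to $\tau$ over this loop traversed twice.

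On the double cover of a neighbourhood of these loops in phase space, $V$ is odd under the deck transformation. Odd functions have $\oint=0$. Hence there is a unique odd $\chi$ with $X\chi=V$. Since $X\nabla_x\chi=\nabla V$ and $X\nabla_p\chi=-\nabla_x\chi$, integration by parts gives
\begin{equation}
\tilde S:=\oint\nabla_x\chi\cdot\nabla_x\chi=-\oint\{\chi,V\}.
\label{St}
\end{equation}
This function is holomorphic and satisfies $X\tilde S=0$. In Appendix~A we show that it equals $4\pi iM^2S$ on null lines.

Let $K\in\I$ have degree $N$, and let $K'\in\I$ be its increment under continuation along the double loop. The terms $K_N$ and $K_{N-1}$ are polynomials, so they do not change. By \eqref{chain},
\[
K_{N-2}=-\{K_N,\chi\}+\kappa,\qquad X\kappa=0 .
\]
Thus $K_{N-2}$ does not change, and for the same reason neither does $K_{N-3}$. The function $\{\kappa,V\}$ is odd, so \eqref{chain} gives
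\[
K'_{N-4}=\oint\{\{K_N,\chi\},V\}.
\]
Integrating $X\{\chi,\{K_N,\chi\}\}$ over the double loop shows that this also equals $\oint\{\chi,\{K_N,V\}\}$. By the Jacobi identity,
\[
K'_{N-4}=\tfrac12\oint\{K_N,\{\chi,V\}\}=-\tfrac12\{K_N,\tilde S\}=-\tfrac12(p^2)^d\{\tilde k,\tilde S\}.
\]
So either $\{k,S\}=0$, or $\{k,S\}$ is a constant multiple of the symbol of $K'$.
\end{proof}

\subsection{Truncation}
Put
\[
D=GP,\qquad L=2\zeta\eta+D,\qquad E_{a,m}=\zeta^{a-m}G^{-2a},\qquad \partial_{a,m}=a\partial_D+m\partial_L .
\]
From now on we divide the Poisson bracket by $-2$. For functions $\varphi,\psi$ of $(L,D)$ we then have
\begin{equation}
\{E_{a,m}\varphi,E_{a',m'}\psi\}=E_{a+a',m+m'}\bigl(\varphi\,\partial_{a,m}\psi-\psi\,\partial_{a',m'}\varphi\bigr).
\label{br}
\end{equation}
We call $E_{a,m}\varphi$ a \emph{mode} of \emph{weight} $a$ and \emph{index} $m$. The part of weight $a$ of a series $F$ is denoted by $F^{(a)}$. Substitution in \eqref{S} gives
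\begin{equation}
\begin{split}
S&=\sum_{j\ge l}\ \sum_{|m|\le j}u_{jm}E_{j-2,m}\frac{q_{jm}}{D^5},\\
q_{jm}&=j(2j-1)L^2-2m(2j-1)LD+(2m^2-j)D^2 .
\end{split}
\label{modes}
\end{equation}
With $L/D=\cos i$, the forms $q_{20},q_{30},q_{40}$ give the factors $3\cos^2i-1$, $5\cos^2i-1$, $7\cos^2i-1$ familiar from satellite theory.

Modulo terms of positive weight we have $p_w=0$, $wp_w=D/2$ and $p_\zeta=\eta$. By \eqref{gen}, a symbol is therefore a series $k=\sum_{a\ge0}k^{(a)}$, where each $k^{(a)}$ is a finite sum of modes with polynomial coefficients. Moreover, $k^{(0)}$ lies in the algebra $\mathscr P$ generated by
\[
L,\qquad 2\eta=E_{0,1}(L-D),\qquad 2(\zeta^2\eta+\zeta D)=E_{0,-1}(L+D).
\]
This algebra is closed under the bracket and commutes with $D$. Its elements are sums of modes
\begin{equation}
E_{0,\pm b}\,(L\mp D)^{b}\,h(L,D^2),\qquad b\ge0,
\label{P}
\end{equation}
with $h$ a polynomial.

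\begin{lem}
\label{order}
Let $F\ne0$ be a finite sum of modes of weight $a>0$ with polynomial coefficients, vanishing to order exactly $\mu$ at $D=0$. Let $T$ be $S^{(l-2)}$ or one of its nonzero modes. Then $\{F,T\}$ is nonzero and has order exactly $\mu-6$ at $D=0$.
\end{lem}

\begin{proof}
Write $F=F_0D^\mu+\cdots$ and $T=T_0D^{-5}+\cdots$. Here $T_0\ne0$, because $q_{lm}(L,0)\neq0$. By \eqref{br}, the lowest term of $\{F,T\}$ is $-(5a+(l-2)\mu)F_0T_0D^{\mu-6}$.
\end{proof}

\begin{prop}
\label{trunc}
Every symbol $k$ satisfies $k^{(0)}\neq0$ and $\{k,S\}=0$.
\end{prop}

\begin{proof}
Suppose that the lowest weight in $k$ is positive. By Lemma~\ref{order} and Proposition~\ref{nf}, $\{k,S\}$ is again a symbol whose lowest weight is positive. Repeating this produces symbols of negative degree, which is absurd. So $k^{(0)}\ne0$.

It now suffices to show that $\{k,S\}^{(0)}=0$. This is clear if $l>2$. If $l=2$, then $Q=D^5S^{(0)}$ lies in $\mathscr P$ by \eqref{modes}, and
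\[
D^5\{k,S\}^{(0)}=\{k^{(0)},Q\}\in\mathscr P .
\]
We also have $\{k,S\}^{(0)}\in\mathscr P$ by Proposition~\ref{nf}. Comparing parities in $D$ in \eqref{P} shows that $D^5\mathscr P\cap\mathscr P=0$.
\end{proof}

\section{Resonances and Planar Systems}

Let $\sigma$ be a nonzero constant multiple of $(3L^2-D^2)/D^5$. This is the form of $S^{(0)}$ when the quadrupole is axisymmetric. For integers $a>0$ and $m$, the function $\partial_{a,m}\sigma$ is a nonzero constant multiple of $\delta_{a,m}/D^6$, where
\[
\delta_{a,m}=5aL^2-2mLD-aD^2 .
\]
This quadratic form has two distinct linear factors. Fix $(a,m)$ and a point $I_*\neq0$ of the $(L,D)$-plane with $\delta_{a,m}(I_*)=0$. Note that $D\ne0$ and $\d\sigma\neq0$ at $I_*$.

Let $\M$ be the set of formal series of modes of nonnegative weight, with finitely many modes of each weight. Their coefficients are required to be rational functions of $(L,D)$ that are regular at $I_*$ and homogeneous of one common degree. If $\chi\in\M$ has positive weight and degree one, then $\exp\{\cdot,\chi\}$ acts on $\M$. It preserves brackets and parts of weight zero.

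\begin{lem}
\label{fold}
Let $\hat S,\hat k\in\M$ have degrees $-3$ and $n\ge1$, and let $\{\hat k,\hat S\}=0$. Assume that
\begin{enumerate}
\item[\rm(i)] $\hat k^{(0)}=f(L,D)$ is a polynomial and is not a multiple of $(aL-mD)^n$;
\item[\rm(ii)] $\hat S=\sigma+S'+(\text{higher weight})$, where $S'$ has a single, positive weight.
\end{enumerate}
Then $S'=\{\chi,\sigma\}$ for some $\chi\in\M$.
\end{lem}

\begin{proof}
Call $(a',m')$ resonant if $\partial_{a',m'}\sigma(I_*)=0$. The resonant pairs are the multiples of one primitive pair $(a_0,m_0)$, $a_0>0$, which is proportional to $(a,m)$.

By \eqref{br}, every nonresonant mode has the form $\{\chi,\sigma\}$. So does a resonant mode whose coefficient vanishes at $I_*$, because the zero of $\delta_{a,m}$ is simple. Put $z=E_{a_0,m_0}$. Suppose, for a contradiction, that $S'$ contains a mode $z^i\varphi$ with $\varphi(I_*)\ne0$.

Remove the nonresonant modes of $\hat S$, weight by weight, by transformations $\exp\{\cdot,\chi\}$. This gives
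\[
\hat S=\sigma+z^i\varphi+O(z^{i+1}),
\]
a power series in $z$. The transformed $\hat k$ is also a power series in $z$. Indeed, by \eqref{br}, a nonresonant mode of lowest weight in $\hat k$ would have to commute with $\sigma$.

Now restrict to the line $(L,D)=I_*+y(m_0,a_0)$. This line misses the origin, since $\delta_{a,m}(m,a)=a(3m^2-a^2)\neq0$. Hence $\sigma$ has a nondegenerate critical point at $y=0$. By \eqref{br} we obtain the planar equation
\[
\hat k_z\hat S_y-\hat k_y\hat S_z=0\qquad\text{in }\Cset[[y,z]] .
\]
By the formal Morse lemma there is a coordinate $Y=Y(y,z)$ in which $\hat S=c(z)+Y^2$. Here $c(z)=\sigma(I_*)+\varphi(I_*)z^i+\cdots$, so $c'\ne0$. The equation becomes
\[
2Y\hat k_z=c'(z)\hat k_Y .
\]
Comparing coefficients shows successively that $\hat k$ contains no term in $Y,Y^3,Y^5,\dots$. Setting $z=0$, we see that $\sigma$ and $f$ are invariant under a common nontrivial formal involution of the line. Thus $\Cset(\sigma,f)\neq\Cset(y)$.

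On the line, $\sigma$ is a rational function of degree five. Since five is prime, $f$ is a rational function of $\sigma$. Now $\sigma$ vanishes both at $y=\infty$ and at a finite point. A nonconstant polynomial $f$ has a pole at the former and not at the latter. Hence $f$ is constant on the line. By homogeneity it is a multiple of $(aL-mD)^n$, contrary to (i).
\end{proof}

\section{Proofs of the Main Theorems}

We choose the axes so that $\zeta=0$ is a root of $u_l$. Throughout, $k$ is a symbol of degree $n\ge1$ and $f=k^{(0)}$. By Proposition~\ref{trunc}, $f\ne0$ and $\{f,S^{(l-2)}\}=0$.

\subsection{Vanishing quadrupole}

\begin{prop}
\label{high}
If $l\ge3$, then $u_l=u_{l0}\zeta^l$ and $f$ is a multiple of $L^n$.
\end{prop}

\begin{proof}
Let $m$ be the largest index with $u_{lm}\ne0$. By (U2), $0\le m<l$. Let $E_{0,b}\varphi$ be the mode of $f$ of largest index. The two extreme modes commute, so with $q=q_{lm}$ we have
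\begin{equation}
b\,\frac{\partial_Lq}{q}=\frac{\partial_{l-2,m}\varphi}{\varphi}.
\label{log}
\end{equation}
If $b=0$, then $\varphi$ is a multiple of $((l-2)L-mD)^n$. It is even in $D$ by \eqref{P}, so $m=0$.

Suppose that $b\ne0$, and put $s=L/D$. The form $q$ has real roots $s_-<s_+$, since its discriminant is $4(2l-1)(l^2-m^2)>0$. They satisfy
\[
s_++s_-=\frac{2m}l,\qquad s_+s_-=\frac{2m^2-l}{l(2l-1)} .
\]
Comparing poles in \eqref{log} shows that $s_\pm$ are roots of $\varphi$ with multiplicities $b/(m-(l-2)s_\pm)$. It also shows that the only other possible root is $s_0=m/(l-2)$. The two denominators must have the sign of $b$, and their sum is $4m/l$. Hence $m>0$, $b>0$, and
\[
s_0>s_+>|s_-| .
\]
By \eqref{P}, $\varphi=(L-D)^bh$, where the roots of $h$ are symmetric under $s\mapsto-s$. Neither $s_0$ nor $s_+$ can then be a root of $h$, so $s_+=1$. It follows that $s_-$ is a root of $h$, so $s_-=0$. This gives $2m=l=2m^2$, and thus $l=2$, a contradiction.

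Therefore $b=m=0$, and $u_l=u_{l0}\zeta^l$ by (U2). Now $S^{(l-2)}$ is a single mode, so \eqref{log} applies to every mode of $f$. The argument above leaves only a multiple of $L^n$.
\end{proof}

\subsection{Symbols that begin with a power of $L$}

\begin{prop}
\label{axi}
If $l\ge2$, $u_l=u_{l0}\zeta^l$ and $f=L^n$, then $V$ is symmetric about the $x_3$-axis.
\end{prop}

\begin{proof}
Write $k=\sum_{i=0}^nc_iD^iL^{n-i}$, where the $c_i$ are series in the $E_{a,m}$ with constant coefficients. The terms of order $D^{-6}$ in $\{k,S\}=0$ show that $c_0$ has no part of positive weight. So $c_0=1$. With $\Lambda=L+c_1D/n$ we have
\[
k=\Lambda^n+\sum_{i\ge2}\tilde c_iD^i\Lambda^{n-i},
\]
where $c_1$ and the $\tilde c_i$ contain only positive weights.

We first show that all $\tilde c_i$ vanish. Otherwise, let $\omega>0$ be the minimum over $i$ of the lowest weight of $\tilde c_i$ divided by $i$. Use $(\Lambda,D)$ in place of $(L,D)$, and give $\Lambda$ the weight $\omega$. Then $L$ has positive weight. Consider the identity
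\begin{equation}
\frac{\partial k}{\partial\Lambda}\{\Lambda,S\}=-\sum_{i\ge2}\{\tilde c_iD^i,S\}\Lambda^{n-i}.
\label{ts}
\end{equation}
Since $q_{l0}=l((2l-1)L^2-D^2)$, formula \eqref{br} gives
\[
\{E_{a,m}D^i,S\}=u_{l0}\,l\,\bigl(3a+(l-2)i\bigr)E_{a+l-2,m}D^{i-4}+(\text{higher weight}).
\]
The coefficient is nonzero for $a>0$. So the part of lowest weight on the right of \eqref{ts} is a nonzero polynomial in $\Lambda$ of degree at most $n-2$. The part of lowest weight on the left is a multiple of that of $\partial k/\partial\Lambda$, which has degree $n-1$. This is impossible. Thus $k=\Lambda^n$ and $\{\Lambda,S\}=0$.

Suppose now that $V$ is not symmetric about the $x_3$-axis. Choose the least $a\ge1$ for which there is an $m\neq0$ such that $u_{l+a,m}\ne0$ or the coefficient $\gamma$ of $E_{a,m}$ in $c_1/n$ is nonzero. Put $j=l+a$. The coefficient of $E_{j-2,m}$ in $\{\Lambda,S\}=0$ gives
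\[
m\,u_{jm}q_{jm}=\gamma u_{l0}\,l\bigl(-(5a+l-2)(2l-1)L^2+2m(2l-1)LD+(3a+l-2)D^2\bigr).
\]
Hence both $u_{jm}$ and $\gamma$ are nonzero. The ratio of the coefficients of $LD$ and $L^2$ is $-2m/j$ on the left and $-2m/(5a+l-2)$ on the right. This forces $a=1/2$, a contradiction.
\end{proof}

\subsection{Axisymmetric quadrupole}

\begin{prop}
\label{eul}
If $l=2$, $u_2=u_{20}\zeta^2$ and $f$ is not a multiple of $L^n$, then $V$ is an Euler field.
\end{prop}

\begin{proof}
Here $S^{(0)}=\sigma$ has the form considered in Section~3. By \eqref{br} and $\{f,\sigma\}=0$, only the mode of index zero occurs in $f$. So $f$ is a polynomial in $L$ and $D^2$. As it is not a multiple of $L^n$, it satisfies condition (i) of Lemma~\ref{fold} for every $(a,m)$ with $a>0$.

Let $u^E$ and $S^E$ belong to the Euler field with the same $u_{20}$ and $u_{30}$. By \eqref{gen}, its quadratic integral has a symbol whose part of weight zero is $-D^2/4$. This also satisfies (i).

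Suppose that $u\ne u^E$. Let $j\ge3$ be minimal such that $u_{jm}\ne u^E_{jm}$ for some $m$, and put $a=j-2$. Then $(j,m)\ne(3,0)$. We claim that $q_{jm}$ is not proportional to $\delta_{a,m}$. For $m\ne0$, proportionality would require $j=5(j-2)$. For $m=0$, it would require $2j-1=5$. So we can choose $I_*$ with $\delta_{a,m}(I_*)=0$ and $q_{jm}(I_*)\ne0$.

Applying Lemma~\ref{fold} weight by weight, we obtain a product of maps $\exp\{\cdot,\chi\}$ that takes $S^E$ to $\sigma$. The same product takes $S$ to
\[
\sigma+(S-S^E)^{(a)}+(\text{higher weight}).
\]
By Lemma~\ref{fold} again, $(S-S^E)^{(a)}=\{\chi,\sigma\}$ with $\chi\in\M$. Its coefficient of $E_{a,m}$ therefore vanishes at $I_*$. But this coefficient is $(u_{jm}-u^E_{jm})q_{jm}/D^5$, a contradiction. Hence $u=u^E$, and (U1) gives the result.
\end{proof}

\subsection{Triaxial quadrupole}

\begin{prop}
\label{tri}
Suppose that $l=2$, that $u_2$ has four simple roots, and that \eqref{sys} has a polynomial first integral which is not a polynomial in $H$. Then $u_j=0$ for all $j\ge3$, and $V$ is ellipsoidal.
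\end{prop}

\begin{proof}
Suppose that $j\ge3$ is minimal with $u_j\neq0$, and put $a=j-2$. At one of the four roots of $u_2$, the form $u_j$ vanishes to an order $\mu\le j/2$. Rotate this root to $\zeta=0$ and put $m=j-\mu$, so that $m\ge2$. Up to nonzero constants, the modes of largest index in $S^{(0)}$ and $S^{(a)}$ are
\[
T=E_{0,1}\frac{L(L-D)}{D^5},\qquad T'=E_{a,m}\frac{q_{jm}}{D^5}.
\]

By Lemma~\ref{count} there is a symbol $k$ of degree $n\ge1$. By Lemma~\ref{order}, $k^{(i)}=0$ for $0<i<a$. Hence
\begin{equation}
\{k^{(a)},S^{(0)}\}+\{f,S^{(a)}\}=0 .
\label{first}
\end{equation}
Let $f_0$ be the mode of $f$ of largest index $b$. It commutes with $T$, so by \eqref{br} it is a multiple of $T^bD^{n+3b}$. Since its coefficient is a polynomial, $b\ge0$.

No mode of $k^{(a)}$ has index greater than $b+m-1$. Otherwise the extreme one would commute with $T$, contrary to Lemma~\ref{order}. The part of index $b+m$ in \eqref{first} thus reads
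\[
\{k_0,T\}+\{f_0,T'\}=0,
\]
where $k_0$ is a mode of weight $a$ and index $b+m-1$, possibly zero. Both $D$ and $f_0$ commute with $T$, and $\{D,T'\}=-aT'$. It follows that
\[
\chi=\frac{D}{a(n+3b)}\left(\frac{k_0}{f_0}-b\frac{T'}{T}\right)
\quad\text{satisfies}\quad\{\chi,T\}=T' .
\]
Write $\chi=E_{a,m-1}\psi$ with $\psi$ rational, and set $D=1$, $L=s$. By \eqref{br} the last equation becomes
\[
\frac{\d}{\d s}\left(\frac{\mathrm e^{5as}(s-1)^{a}}{(s(s-1))^{m-1}}\,\psi\right)
=-\mathrm e^{5as}\,\frac{(s-1)^{\mu-2}}{s^m}\,q_{jm}(s,1).
\]
The residue of the right-hand side at $s=0$ must vanish. Write $\mathrm e^{5as}(1-s)^{\mu-2}=\sum_i\alpha_is^i$, with $\alpha_i=0$ for $i<0$. The condition is
\begin{equation}
(2m^2-j)\alpha_{m-1}-2m(2j-1)\alpha_{m-2}+j(2j-1)\alpha_{m-3}=0 .
\label{res}
\end{equation}

We show that the left-hand side is positive. We have $\alpha_0=1$ and
\[
(i+1)\alpha_{i+1}=(5a+i-\mu+2)\alpha_i-5a\alpha_{i-1}.
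\]
Let $0\le i\le m-2$, and suppose that $\alpha_i>0$ and $(2j-1)\alpha_{i-1}\le i\alpha_i$. This holds for $i=0$. Since $5a/(2j-1)<5/2$ and $i\le j-\mu-2$,
\[
(i+1)\alpha_{i+1}\ge\left(5j-8-\mu-\tfrac32i\right)\alpha_i\ge\left(\tfrac72j-5\right)\alpha_i>(2j-1)\alpha_i .
\]
By induction, $\alpha_0,\dots,\alpha_{m-1}$ are positive and $(m-1)\alpha_{m-1}>(2j-1)\alpha_{m-2}$. Moreover $2m^2-j\ge2m(m-1)$, because $j\le2m$. So the left-hand side of \eqref{res} is positive. This contradiction shows that $u_j=0$ for all $j\ge3$.

The quadrupole of $V$ has distinct eigenvalues, since $u_2$ has simple roots. What we have just proved also applies to the ellipsoidal field with this quadrupole. The two fields thus have the same $u$, and they coincide by (U1).
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}
Let $V$ be neither an Euler field nor ellipsoidal. Suppose that \eqref{sys} has a polynomial first integral that is not a polynomial in $H$. By Lemma~\ref{count}, there is a symbol of positive degree.

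If $l=2$, then $u_2$ has a multiple root by Proposition~\ref{tri}. Moving it to $\zeta=0$, we get $u_2=u_{20}\zeta^2$ from (U2). If $l\ge3$, then $u_l=u_{l0}\zeta^l$ by Proposition~\ref{high}. In both cases, Propositions~\ref{high} and \ref{eul} show that $k^{(0)}$ is a multiple of $L^n$ for every symbol $k$ of degree $n\ge1$. By Proposition~\ref{axi}, $V$ is symmetric about the $x_3$-axis. Since Euler fields are axisymmetric, this proves Theorem~\ref{main1}.

The map $k\mapsto k^{(0)}$ is injective on $\A_n$ by Proposition~\ref{trunc}. Hence $\dim\A_n\le1$, and Lemma~\ref{count} gives $\I=\Cset[H,\ell]$. An axisymmetric field is not ellipsoidal, always has the integral $\ell$, and has only one axis unless it is the Kepler field. This proves Theorem~\ref{main2}.\qed

\section{Examples}

We call the polynomial first integrals of a field \emph{trivial} if they are generated by $H$ and, when there is an axis of symmetry, the angular momentum about it.

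The closed formula \eqref{ell} is analytic outside the disc bounded by the focal ellipse, and it is unbounded near every point of that ellipse. By unique continuation, a field that extends harmonically to the complement of a finite set is therefore never ellipsoidal.

\subsection{Fixed centres}
Let $\Phi=\sum_{i=1}^Nm_i/|x-c_i|$ with distinct $c_i\in\Rset^3$, real $m_i\ne0$ of either sign, and $\sum_im_i=1$.

\begin{prop}
If $N\ge3$, the polynomial first integrals are trivial.
\end{prop}

\begin{proof}
An axisymmetric field of this kind has collinear centres, say at heights $z_i$ on the axis. Its moments are $M_j=\sum_im_iz_i^j$. By the nonvanishing of the Vandermonde determinant, they satisfy no recurrence of order less than $N$. So $\Phi$ is neither an Euler field nor ellipsoidal.
\end{proof}

\subsection{Homogeneous ellipsoids}
With $A$ as in \eqref{ell}, but with equal $a_i$ now allowed, the solid ellipsoid with semi-axes $\sqrt{a_i}$ has the field
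\[
\Phi=\left(1+\frac{A}{10}+\frac{A^2}{280}+\cdots\right)\frac1r .
\]

\begin{prop}
Unless the ellipsoid is a ball, the polynomial first integrals are trivial.
\end{prop}

\begin{proof}
The odd multipoles vanish. The only Euler or ellipsoidal field with this property and the same quadrupole is the series \eqref{ell} with $A$ replaced by $A/5$. Its third term is $A^2r^{-1}/600$, which differs from $A^2r^{-1}/280$.
\end{proof}

\subsection{Finite multipole models}
Geodetic models represent $\Phi$ by a finite sum of solid harmonics $h_j(x)/r^{2j+1}$, $0\le j\le N$, with $h_0=1$. Here $h_1$ need not vanish.

\begin{prop}
If $N\ge2$ and $h_N\ne0$, the polynomial first integrals are trivial.
\end{prop}

\begin{proof}
The field is not ellipsoidal. If it were an Euler field, its axis would pass through the singular point, and its moments about that point would satisfy \eqref{euler}. Taking $j=N$ and $j=N-1$ gives $\beta=\alpha=0$. Taking $j=N-2$ then gives $M_N=0$, a contradiction.
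\end{proof}

\appendix
\section{Derivation of \eqref{S}}

Express $\Phi$ in the coordinates $(w,\lambda,t)$ attached to $\nu(\zeta)$. For large $t$,
\[
\Phi=g\,t^{-1/2}+v\,t^{-3/2}+v_2\,t^{-5/2}+\cdots,
\]
with $g$ as in Section~2.2. Put $\mathsf T=\partial_\zeta+\lambda\partial_w$. The function $\Phi$ does not depend on $\zeta$ at fixed $x$, and it is harmonic. These two facts read
\[
\mathsf T\Phi=t\,\Phi_\lambda,\qquad \Phi_{\lambda\lambda}+2\Phi_{wt}=0 .
\]
They give $v_\lambda=\mathsf Tg$, $(v_2)_\lambda=\mathsf Tv$ and $(v_2)_{\lambda\lambda}=3v_w$. Therefore $2v_w=\mathsf T^2g$. Both $v$ and $G$ contain only half-odd powers of $w$, so $2v=\mathsf T^2G$.

On a null line, $\d\tau=\d t/p_w$ and $\nabla_x\chi=-Mp_w^{-1}\int\nabla\Phi\,\d t$, where the integral is taken termwise. Thus \eqref{St} equals $4\pi iM^2p_w^{-3}$ times the coefficient of $t^{-1}$ in
\[
\Bigl(\int\Phi_\lambda\,\d t\Bigr)^2+2\Phi\int\Phi_w\,\d t .
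\]
This coefficient is
\[
4v_\lambda^2+4g_wv-4gv_w=2\bigl(2(\mathsf Tg)^2+g_w\mathsf T^2G-g\,\mathsf T^2g\bigr).
\]

Now regard $u=1/g$ as a function of $(\zeta,G)$, and put $\kappa=\mathsf TG$. The chain rule gives
\[
\mathsf T^2u=u_{\zeta\zeta}+2u_{\zeta G}\kappa+u_{GG}\kappa^2+u_G\,\mathsf T^2G,\qquad u_G=-g_w/g^3 .
\]
Since $g^3\mathsf T^2u=2(\mathsf Tg)^2-g\,\mathsf T^2g$, the coefficient above equals
\[
2g^3\bigl(u_{\zeta\zeta}+2u_{\zeta G}\kappa+u_{GG}\kappa^2\bigr).
\]
Finally, $\d G-\kappa\,\d\zeta=g(\d w-\lambda\,\d\zeta)$, so $P=p_w/g$ and $\eta=-\kappa P$. Hence $\tilde S=4\pi iM^2S$ on null lines, with $S$ given by \eqref{S}.

\begin{thebibliography}{99}
\bibitem{AE01} M. Arribas and A. Elipe, Non-integrability of the motion of a particle around a massive straight segment, \emph{Phys. Lett. A} \textbf{281} (2001), 142--148.
\bibitem{BN01} S. V. Bolotin and P. Negrini, Regularization and topological entropy for the spatial $n$-center problem, \emph{Ergodic Theory Dynam. Systems} \textbf{21} (2001), 383--399.
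\bibitem{EA19} A. Eleni and T. A. Apostolatos, A Newtonian analogue of Kerr black hole, arXiv:1912.03499.
\bibitem{GA13} K. Glampedakis and T. A. Apostolatos, The separable analogue of Kerr in Newtonian gravity, arXiv:1301.3309.
\bibitem{H82} N. J. Hitchin, Monopoles and geodesics, \emph{Comm. Math. Phys.} \textbf{83} (1982), 579--602.
\bibitem{IS93} M. Irigoyen and C. Sim\'o, Non integrability of the $J_2$ problem, \emph{Celestial Mech. Dynam. Astronom.} \textbf{55} (1993), 281--287.
\bibitem{KT05} A. Knauf and I. A. Taimanov, On the integrability of the $n$-centre problem, \emph{Math. Ann.} \textbf{331} (2005), 631--649.
\bibitem{K96} V. V. Kozlov, \emph{Symmetries, Topology and Resonances in Hamiltonian Mechanics}, Springer, Berlin, 1996.
\bibitem{KM11} B. S. Kruglikov and V. S. Matveev, Nonexistence of an integral of the 6th degree in momenta for the Zipoy--Voorhees metric, arXiv:1111.4690.
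\bibitem{M70} S. J. Madden, A separable potential in triaxially ellipsoidal coordinates satisfying the Laplace equation, \emph{Celestial Mech.} \textbf{2} (1970), 217--227.
\bibitem{M14} C. Markakis, Constants of motion in stationary axisymmetric gravitational fields, \emph{Mon. Not. R. Astron. Soc.} \textbf{441} (2014), 2974--2985; arXiv:1202.5228.
\bibitem{T86} G. Thompson, Killing tensors in spaces of constant curvature, \emph{J. Math. Phys.} \textbf{27} (1986), 2693--2699.
\bibitem{V59} J. P. Vinti, New method of solution for unretarded satellite orbits, \emph{J. Res. Nat. Bur. Standards} \textbf{63B} (1959), 105--116.
\bibitem{V16} A. Vollmer, Killing tensors in stationary and axially symmetric space-times, arXiv:1602.08968.
\bibitem{W03} E. T. Whittaker, On the partial differential equations of mathematical physics, \emph{Math. Ann.} \textbf{57} (1903), 333--355.
\bibitem{W09} C. M. Will, Carter-like constants of the motion in Newtonian gravity and electrodynamics, \emph{Phys. Rev. Lett.} \textbf{102} (2009), 061101; arXiv:0812.0110.
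\bibitem{W98} T. Wolf, Structural equations for Killing tensors of arbitrary rank, \emph{Comput. Phys. Comm.} \textbf{115} (1998), 316--329.
\bibitem{Y22} K. Yagasaki, Nonintegrability of dynamical systems near degenerate equilibria, arXiv preprint, May 2022.
\bibitem{Z82} S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I, \emph{Funct. Anal. Appl.} \textbf{16} (1982), 181--189.
\end{thebibliography}

\end{document}
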